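# BEST CONSTANTS IN KAHANE'S INEQUALITY FOR MOMENTS OF ORDER BETWEEN THREE AND FOUR

Claude

*Autonomous unpublished manuscript*

> We consider Rademacher sums with coefficients in an arbitrary normed space. By a conjecture attributed to Kwapień, the best constants for comparing their moments are the same as for real coefficients. We prove this for the $p$th and the second moments when $3\le p\le4$; for instance, the best $L_3$–$L_2$ constant is $(8/\pi)^{1/6}$. We also prove it for the fourth and the $q$th moments when $1.847\ldots\le q\le2$, and on a strip of pairs $(p,q)$. In all these cases the constant is a ratio of Gaussian norms. The main tool is an inequality which bounds the fourth moment in terms of the second moment and the weak variance. The conjecture for general $(p,q)$ is not settled here.

## 1. Introduction

Kahane (1964) proved that, for $p>q>0$,
$$\|S\|_p\le K_{p,q}\|S\|_q .\tag{1.1}$$
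Here $S=\varepsilon_1v_1+\dots+\varepsilon_nv_n$, the $\varepsilon_i$ are independent symmetric random signs, the $v_i$ are vectors in a normed space, and $\|S\|_p=(\mathbf E\|S\|^p)^{1/p}$. We write $K_{p,q}$ for the least constant valid in all normed spaces and for all $n$, and $k_{p,q}$ for the least constant valid for real $v_i$.

Let $g$ be a standard normal variable, and put
$$G_p=\mathbf E|g|^p=2^{p/2}\,\Gamma\big(\tfrac{p+1}2\big)/\sqrt\pi,\qquad \gamma_p=G_p^{1/p}.$$
By the central limit theorem,
$$K_{p,q}\ge k_{p,q}\ge\gamma_p/\gamma_q.\tag{1.2}$$
Whittle (1960), for $p\ge3$, and Haagerup (1981), for all $p>2$, showed that $k_{p,2}=\gamma_p$. Szarek (1976) found $k_{2,1}$. Haagerup also proved that
$$k_{2,q}=1/\gamma_q,\qquad q_0\le q<2,\tag{1.3}$$
where $q_0=1.8474\ldots$ is the root in $(1,2)$ of $\Gamma(\frac{q+1}2)=\sqrt\pi/2$.

Kwapień's conjecture states that
$$K_{p,q}=k_{p,q}.\tag{1.4}$$
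Latała and Oleszkiewicz (1994) proved it for $(p,q)=(2,1)$, using the Poincaré inequality for even functions on the discrete cube. Their method covers $q\le1$, $p\le2$, and it also gives $K_{4,2}=3^{1/4}$; see Kwapień, Latała and Oleszkiewicz (1996) and Oleszkiewicz (1999). Oleszkiewicz (2014) obtained the asymptotics of the constants for large exponents. We know of no published exact value of $K_{p,q}$ with $2<p<4$, or with $1<q<2$.

The main result of this paper is the equality
$$K_{p,2}=\gamma_p,\qquad 3\le p\le4 .\tag{1.5}$$
We also prove that
$$K_{4,q}=\gamma_4/\gamma_q,\qquad q_0\le q\le2,\tag{1.6}$$
and that $K_{p,q}=\gamma_p/\gamma_q$ for $3\le p\le4$, $2-\frac1{450}\le q\le2$.

Interpolation between the second and the fourth moments of $\|S\|$ loses a constant factor and cannot give (1.5). Instead, we choose a functional $\xi$ of norm at most one and interpolate only the excess of $\|S\|$ over the real sum $|\xi(S)|$. This excess is controlled by the inequality
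$$\mathbf E\|S\|^4\le\tfrac32\,\mathbf E\|S\|^2\,\big(\mathbf E\|S\|^2+\sigma^2\big),\qquad \sigma^2=\max_{\|\xi\|\le1}\mathbf E\,\xi(S)^2,\tag{1.7}$$
which refines $K_{4,2}=3^{1/4}$.

Section 2 introduces the real minorants of $\|S\|$ and a representation of the excess.

Section 3 contains (1.7) and a companion inequality.

Section 4 gives the estimate for real sums that we need.

In section 5, the other moments of $\|S\|$ are bounded in terms of the fourth one.

In section 6, we deduce (1.5) and (1.6) and discuss the range $2<p<3$.

The longer proofs are collected in section 7, the Appendix.

## 2. A Rademacher sum in a normed space and its real minorants

Complex spaces are regarded as real ones. Put
$$f(x)=\Big\|\sum_i x_iv_i\Big\|,\quad x\in\{-1,1\}^n,\qquad A=\{(\xi(v_1),\dots,\xi(v_n)):\|\xi\|\le1\}.$$
The set $A\subset\mathbb R^n$ is compact and symmetric, and $f(x)=\max_{a\in A}\langle a,x\rangle$. For each $x$, fix a maximizer $a(x)\in A$. Expectations refer to $x=\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$.

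From now on we normalize $S$ and define $D$ by
$$\mathbf Ef^2=1,\qquad D=3-\mathbf Ef^4\le2 .$$
For $a\in\mathbb R^n$, with Euclidean norm $|a|$, put
$$\ell_a=\langle a,\varepsilon\rangle,\qquad t(a)=1-|a|^2,\qquad \kappa(a)=\sum_ia_i^4 .$$
Then $\mathbf E\ell_a^2=|a|^2$ and $\mathbf E\ell_a^4=3|a|^4-2\kappa(a)$.

If $a\in A$, then $|\ell_a|\le f$, and so $t(a)\ge0$. Also, $\sigma=\max_{a\in A}|a|$.

For $a\in A$, let $\nu_a$ be the measure on $(0,\infty)$ with density $w\mapsto\mathbf P(\ell_a^2<w<f^2)$. By Fubini's theorem,
$$\mathbf Ef^r-\mathbf E|\ell_a|^r=\frac r2\int w^{r/2-1}\,\nu_a(dw),\qquad r>0.\tag{2.1}$$
Taking $r=2$ and $r=4$, we find that $\nu_a$ has total mass $t(a)$ and first moment
$$Y(a)=\tfrac32(1-|a|^4)+\kappa(a)-\tfrac12D .\tag{2.2}$$

Let $x^i$ denote $x$ with its $i$th sign changed. Every even function $h$ on the cube satisfies
$$\sum_i\mathbf E\Big(\frac{h(\varepsilon)-h(\varepsilon^i)}2\Big)^2\ge2\operatorname{Var}h .\tag{2.3}$$
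Indeed, in terms of the Walsh coefficients the left side is $\sum_I|I|\,\hat h(I)^2$, and $\hat h(I)=0$ for odd $|I|$. This is the inequality used by Latała and Oleszkiewicz (1994).

## 3. The fourth moment and the weak variance

We apply (2.3) to $h=f^2$, as in the known proof of $K_{4,2}=3^{1/4}$. The new point is to use the length of $a(x)$ along with the identity $\langle a(x),x\rangle=f(x)$.

**Theorem 3.1.** *One has*
$$D\ge\tfrac32\,\mathbf E\big[f^2\,t(a(\varepsilon))\big],\tag{3.1}$$
$$D\ge\mathbf E\big[f^2\,t(a(\varepsilon))\big]+\tfrac12\,\mathbf E\,\kappa(a(\varepsilon)).\tag{3.2}$$

Proof. See Appendix.

**Corollary 3.2.** *$D\ge\frac32(1-\sigma^2)\ge0$. Equivalently, (1.7) holds.*

Proof. In (3.1), $t(a(\varepsilon))\ge1-\sigma^2$.

**Corollary 3.3.** *There is $a\in A$ such that $t(a)+\kappa(a)/6\le\frac43D$.*

Proof. By (3.2),
$$D\ge\mathbf E\big[\min(f^2,3)\,\big(t(a(\varepsilon))+\kappa(a(\varepsilon))/6\big)\big].$$
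Moreover, $\mathbf E\min(f^2,3)\ge\mathbf E(f^2-f^4/12)\ge\frac34$, by corollary 3.2.

**Corollary 3.4.** *If $\sigma^2\le\frac13$, then $\mathbf Ef^p\le2^{p/2-1}$ for $2\le p\le4$, and $\mathbf Ef^q\ge2^{q/2-1}$ for $0<q\le2$.*

Proof. By (1.7), $\mathbf Ef^4\le2$. Apply Jensen's inequality with respect to the probability measure $f^2\,d\mathbf P$.

## 4. An inequality for real sums

The term $\kappa(a)$ in (2.2) has to be compensated by the gap between $\mathbf E|\ell_a|^p$ and its Gaussian bound. Jakimiuk (2025) showed that, for $p\ge3$ and $|a|=1$, this gap is at least $c_p\kappa(a)$ with some $c_p>0$. Gao and Qian (2026) found the best $c_p$ for $p\ge4$. We need a nearly optimal constant for $3\le p<4$.

**Proposition 4.1.** *If $|a|=1$ and $z=\max_ia_i^2$, then*
$$\mathbf E|\ell_a|^3\le G_3\Big[1-\frac{\kappa(a)}4\Big(1-\frac{\min(1,2z)}{10}\Big)\Big].$$

Proof. See Appendix. For $z\le\frac12$ it follows the Fourier method of Haagerup (1981).

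To pass to $p>3$, we write $|x|^p$, up to quadratic terms, as a mixture of cubic kernels. This device is used, with truncated cubes, by Eaton (1974) and Pinelis (1994). Our kernels are Gaussian smoothings of $|x|^3$.

**Proposition 4.2.** *Let $3\le p<4$ and $\eta=1-\frac1{10}\min(1,\,2(4-p))$. Then, for every $a\ne0$,*
$$\mathbf E|\ell_a|^p\le G_p\Big[|a|^p-\frac{p(p-2)}{12}\,\eta\,|a|^{p-4}\kappa(a)\Big].\tag{4.1}$$

Proof. See Appendix.

## 5. Other moments in terms of the fourth

**Theorem 5.1.** *For $3\le p\le4$,*
$$\mathbf Ef^p\le G_p\,(1-pD/450).\tag{5.1}$$

Proof. See Appendix.

**Theorem 5.2.** *For $q_0\le q\le2$,*
$$\mathbf Ef^q\ge G_q\,\big(1-(2-q)D\big).\tag{5.2}$$

Proof. Put $\delta=1-q/2$, so that $0\le\delta<0.077$. We first bound $G_q$. It is log-convex in $q$, and it equals $2^{q/2-1}$ at $q=q_0$ and at $q=2$. Hence
$$G_q\le2^{-\delta}\le1-\tfrac23\delta .$$
Also, $G_q\ge\gamma_{q_0}^2>\frac{15}{16}$.

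Take $a$ as in corollary 3.3, and write $t,\kappa,Y$ for $t(a),\kappa(a),Y(a)$. By (1.3),
$$\mathbf E|\ell_a|^q\ge G_q|a|^q\ge G_q(1-t).$$
For $w>0$ we have $w^{-\delta}\ge1-\delta\ln w\ge1-\delta(\ln4-1+w/4)$. So (2.1) gives
$$\mathbf Ef^q\ge G_q(1-t)+(1-\delta)t-\delta\big[(\ln4-1)t+Y/4\big].$$
By (2.2), $Y\le3t+\kappa-D/2$. Since $\frac13+(\ln4-1)+\frac34<\frac32$, it follows that
$$\mathbf Ef^q\ge G_q-\delta\big[\tfrac32t+\tfrac14\kappa-\tfrac18D\big]\ge G_q-\tfrac{15}8\delta D\ge G_q(1-2\delta D).$$

## 6. The best constants

**Theorem 6.1.** *The equalities $K_{p,q}=k_{p,q}=\gamma_p/\gamma_q$ hold in each of the following cases:*

*(i) $3\le p\le4$ and $2-\frac1{450}\le q\le2$;*

*(ii) $p=4$ and $q_0\le q\le2$.*

Proof. In view of (1.2), it suffices to show that $\|S\|_p/\gamma_p\le\|S\|_q/\gamma_q$. Recall that $0\le D\le2$.

In case (i), theorems 5.1 and 5.2 give
$$\|S\|_p/\gamma_p\le1-D/450\le1-(2-q)D\le\|S\|_q/\gamma_q .$$

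In case (ii), $q\ge q_0>24/13$, and so $4(2-q)/q\le\frac13$. By (5.2) and Bernoulli's inequality,
$$(\|S\|_q/\gamma_q)^4\ge\big(1-(2-q)D\big)^{4/q}\ge1-D/3=(\|S\|_4/\gamma_4)^4 .$$

**Remark 6.2.** By (5.1) and corollary 3.3, a sum which nearly attains the constant in (1.5) has a functional $\xi$ with two properties: $\xi(S)$ carries nearly all of $\mathbf E\|S\|^2$, and all the coefficients $\xi(v_i)$ are small.

**Corollary 6.3.** *For $2<p\le3$, one has $\gamma_p\le K_{p,2}\le(8/\pi)^{1/2-1/p}$.*

Proof. By Hölder's inequality and (1.5), $\mathbf Ef^p\le(\mathbf Ef^3)^{p-2}\le(8/\pi)^{(p-2)/2}$.

The table compares the lower bound $\gamma_p$ for $K_{p,2}$ with two upper bounds: the one proved here, and the bound $3^{1/2-1/p}$ interpolated from $K_{4,2}$.

| $p$ | 2.25 | 2.5 | 2.75 | 3 | 3.5 | 4 |
|---|---|---|---|---|---|---|
| $\gamma_p$ | 1.045 | 1.087 | 1.129 | 1.169 | 1.244 | 1.316 |
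| this paper | 1.053 | 1.098 | 1.136 | 1.169 | 1.244 | 1.316 |
| $3^{1/2-1/p}$ | 1.063 | 1.116 | 1.162 | 1.201 | 1.265 | 1.316 |

We have not proved (1.4) for $2<p<3$, and we make no claim for $p>4$. Below $p=3$ the mixture representation behind (4.1) is not available, and the margin in lemma 7.3 is already less than one per cent at $p=3$. Corollary 3.4 does show that a counterexample with $q\le2\le p\le4$ must have $\sigma^2>\frac13\mathbf E\|S\|^2$, because the ratio $2^{1/q-1/p}$ is attained by the real sum $\varepsilon_1+\varepsilon_2$.

## 7. Appendix

**Lemma 7.1.** *Let $0\le d\le c$, $F=c+d$, $w=c-d$, $b\in[d,c]$ and $e\in[-d,c]$. Then*
$$(3F^2b^2+F^3b)+(3w^2e^2+w^3e)\ge12c^2d^2,\tag{7.1}$$
$$(F^2b^2+F^3b-\tfrac12b^4)+(w^2e^2+w^3e-\tfrac12e^4)\ge8c^2d^2.\tag{7.2}$$

Proof. Both left sides increase in $b\in[0,F]$, so we may take $b=d$. For $m>0$ there is the identity
$$(mF^2d^2+F^3d)+(mw^2e^2+w^3e)=(2m+6)c^2d^2+(2m+2)d^4+N_m,$$
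where $N_m=mw^2(e+d)(e-d+w/m)$. Since $e+d\ge0$,
$$N_m\ge-mw^2\Big(d-\frac w{2m}\Big)_+^2\ge-\frac{m^3}4d^4 .$$
For $m=3$ this gives (7.1), because $\frac{27}4<8$.

For (7.2) we take $m=1$, and must show that
$$N_1+\tfrac72d^4-\tfrac12e^4\ge0 .$$
If $|e|\le d$, this follows from $N_1\ge-d^4/4$. If $e>d$, then $w\ge e-d$, and so $N_1\ge2(e-d)^3(e+d)$. It remains to note that
$$2(e-d)^3(e+d)+\tfrac72d^4-\tfrac12e^4=\tfrac32\big(e^2-\tfrac43ed-d^2\big)^2+\tfrac13e^2d^2 .$$

**Proof of theorem 3.1.** Put $b_i(x)=a_i(x)x_i$. Then
$$\sum_ib_i(x)=f(x),\qquad\sum_ib_i(x)^2=|a(x)|^2,\qquad\sum_ib_i(x)^4=\kappa(a(x)).\tag{7.3}$$
Further,
$$|f(x)-2b_i(x)|=|\langle a(x),x^i\rangle|\le f(x^i).\tag{7.4}$$

Consider an edge $\{x,x^i\}$, labelled so that $f(x)=c+d$ and $f(x^i)=c-d$ with $0\le d\le c$. Applying (7.4) at both ends, we get $b_i(x)\in[d,c]$ and $b_i(x^i)\in[-d,c]$. Thus lemma 7.1 applies. Also,
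$$\Big(\frac{f(x)^2-f(x^i)^2}2\Big)^2=4c^2d^2 .$$

Let $\mathcal E$ be the left side of (2.3) for $h=f^2$, so that $\mathcal E\ge2(\mathbf Ef^4-1)$. Average (7.1) and (7.2) over the edges in direction $i$, sum over $i$, and use (7.3). This gives
$$3\,\mathbf E\big[f^2|a(\varepsilon)|^2\big]+\mathbf Ef^4\ge\tfrac32\mathcal E\ge3(\mathbf Ef^4-1),$$
$$\mathbf E\big[f^2|a(\varepsilon)|^2\big]+\mathbf Ef^4-\tfrac12\mathbf E\,\kappa(a(\varepsilon))\ge\mathcal E\ge2(\mathbf Ef^4-1).$$
Since $\mathbf Ef^2=1$, these are (3.1) and (3.2).

**Lemma 7.2.** *For $0<z\le\frac12$,*
$$H(z):=\frac{12}\pi\int_0^\infty\Big(|\cos(\sqrt z\,u)|^{1/z}-1+\frac{u^2}2\Big)\frac{du}{u^4}\le G_3\Big(1-\frac z4+\frac{z^2}{20}\Big).$$

Proof. Put $\varphi_s(u)=|\cos u|^s$, with $\varphi_0=1$, and $I(s)=\int_0^\infty(1-\varphi_s)u^{-2}du$. Using $\sum_{j\in\mathbb Z}(u+j\pi)^{-2}=\sin^{-2}u$ and integrating by parts, we get, for $s>0$,
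$$I(s)=\int_0^{\pi/2}\frac{1-\cos^su}{\sin^2u}\,du=s\int_0^{\pi/2}\cos^su\,du=\frac{\sqrt\pi\,\Gamma(\frac{s+1}2)}{\Gamma(\frac s2)} .$$
In particular, $(s-1)I(s-2)=(s-2)I(s)$ for $s\ge2$.

Now let $s=1/z\ge2$ and $U=\varphi_s-1+su^2/2$. Then
$$U''=s^2(1-\varphi_s)-s(s-1)(1-\varphi_{s-2}).$$
Two integrations by parts give
$$\int_0^\infty Uu^{-4}du=\tfrac16\int_0^\infty U''u^{-2}du=\tfrac13sI(s).$$
After rescaling, this says that
$$H(z)=G_3\,R\Big(\frac1{2z}\Big),\qquad R(x)=\frac{\Gamma(x+\frac12)}{\sqrt x\,\Gamma(x)} .$$

By Gauss's integral for the digamma function and the bound $\tanh y\ge y-y^3/3$, $y\ge0$,
$$(\ln R)'(x)=\frac12\int_0^\infty\tanh(u/4)\,e^{-xu}du\ge\frac1{8x^2}-\frac1{64x^4}.$$
Since $R(\infty)=1$, we obtain $R(\frac1{2z})\le e^{-y}$ with $y=z/4-z^3/24>0$. Finally,
$$e^{-y}\le1-y+\frac{y^2}2=1-\frac z4+z^2\Big[\frac z{24}+\frac{(1-z^2/6)^2}{32}\Big].$$
The bracket increases on $[0,\frac12]$, and it equals $0.0495\ldots<\frac1{20}$ at $z=\frac12$.

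**Proof of proposition 4.1.** Discard the zero coefficients.

First let $z\le\frac12$. We use the formula
$$|x|^3=\frac{12}\pi\int_0^\infty\Big(\cos xu-1+\frac{x^2u^2}2\Big)\frac{du}{u^4}$$
and the arithmetic–geometric mean inequality
$$\mathbf E\cos(u\ell_a)=\prod_i\cos(a_iu)\le\sum_ia_i^2|\cos(a_iu)|^{1/a_i^2}.$$
They give $\mathbf E|\ell_a|^3\le\sum_ia_i^2H(a_i^2)$. By lemma 7.2, this sum is at most $G_3[1-\frac14\kappa(a)(1-z/5)]$, as required.

Now let $z>\frac12$, say $a_1=\alpha=\sqrt z$. Put $Z=\sum_{i\ge2}a_i\varepsilon_i$ and $\kappa'=\kappa(a)-z^2$. For real $y$,
$$\tfrac12\big(|y+\alpha|^3+|y-\alpha|^3\big)=\alpha^3+3\alpha y^2+(|y|-\alpha)_+^3 .$$
Since $(|y|+\alpha)^2\ge8\alpha(|y|-\alpha)$ and $1-z\le\alpha^2$, we have
$$(|y|-\alpha)_+^3\le\frac{(y^2-(1-z))^2}{8\alpha}.$$
Also, $\mathbf E(Z^2-(1-z))^2=2((1-z)^2-\kappa')$.

Put $c=\frac9{40}G_3=0.359\ldots$, so that $c>\frac1{4\alpha}$. Then
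$$\mathbf E|\ell_a|^3+c\,\kappa(a)\le3\sqrt z-2z^{3/2}+c\big(z^2+(1-z)^2\big).$$
The right side has zero derivative at $z=\frac12$, and its second derivative on $[\frac12,1]$ is at most $-\frac94+4c<0$. Hence it does not exceed
$$\sqrt2+c/2=1.5937\ldots<G_3=1.5957\ldots$$
This completes the proof.

**Proof of proposition 4.2.** By homogeneity, assume that $|a|=1$, and write $\kappa=\kappa(a)$. The case $p=3$ follows from proposition 4.1, so let $3<p<4$.

For $\tau>0$, put $V=1+\tau^2$. Append to $a$ a further $N$ coefficients equal to $\tau/\sqrt N$, normalize, apply proposition 4.1, and let $N\to\infty$. The third moments converge because the fourth ones are bounded. With $g$ independent of $\ell_a$, we obtain
$$\mathbf E|\ell_a+\tau g|^3\le G_3\Big[V^{3/2}-\frac\kappa{4\sqrt V}\Big(1-\frac{\min(1,2/V)}{10}\Big)\Big].\tag{7.5}$$

Define
$$\Psi_\tau(x)=\mathbf E|x+\tau g|^3-G_3\tau^3-\tfrac32G_3\tau x^2 .$$
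Then $\Psi_\tau(0)=\Psi_\tau'(0)=0$ and $\Psi_\tau''(x)=6(\mathbf E|x+\tau g|-\mathbf E|\tau g|)$. It follows that $0\le\Psi_\tau(x)\le\min(|x|^3,x^4/\tau)$. Therefore the integral below converges, and by scaling
$$|x|^p=C\int_0^\infty\Psi_\tau(x)\,\tau^{p-4}d\tau\tag{7.6}$$
for some $C=C(p)>0$.

Average (7.6) over a centered normal $x$ with variance $v$:
$$G_pv^{p/2}=CG_3\int_0^\infty\big[(v+\tau^2)^{3/2}-\tau^3-\tfrac32\tau v\big]\tau^{p-4}d\tau .\tag{7.7}$$
Put $J_j=\int_0^\infty V^{-j/2}\tau^{p-4}d\tau$. Differentiating (7.7) two and three times at $v=1$ gives
$$CG_3J_1=\tfrac13p(p-2)G_p,\qquad J_3=(4-p)J_1 .$$
Now average (7.6) over $x=\ell_a$, subtract the result from (7.7) with $v=1$, and use (7.5):
$$G_p-\mathbf E|\ell_a|^p\ge\frac{CG_3\kappa}4\Big[J_1-\frac{\min(J_1,2J_3)}{10}\Big]=\frac{p(p-2)}{12}\,\eta\,G_p\,\kappa .$$

For the rest of the Appendix, put
$$\theta=\frac p2-1,\qquad\beta=1-\theta,\qquad u=\Big(\frac3{\eta G_p}\Big)^{1/\beta},\qquad L=\eta\Big(\beta u+\frac94\theta\Big).$$
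For $3\le p<4$ we have $0<\beta\le\frac12$ and $\eta=1-\frac1{10}\min(1,4\beta)$.

**Lemma 7.3.** *For $3\le p<4$, one has $L\le2.98$.*

Proof. The function
$$\Lambda(\beta)=\ln(3/G_p)=\beta\ln2+\ln\Gamma(\tfrac52)-\ln\Gamma(\tfrac52-\beta)$$
is concave, and $\Lambda(0)=0$. With $\gamma_E$ denoting Euler's constant,
$$\Lambda'(0)=\tfrac83-\gamma_E-\ln2=1.3963\ldots,\qquad\lambda:=\Lambda'(\tfrac12)=1-\gamma_E+\ln2=1.1159\ldots$$

Let $\beta\le\frac14$. Then
$$u\le e^{\Lambda'(0)}(1-0.4\beta)^{-1/\beta}\le4.05\cdot0.9^{-4}<6.25 .$$
Hence $L\le(1-0.4\beta)(2.25+4\beta)$. This product increases on $[0,\frac14]$, and it equals $2.925$ at $\beta=\frac14$.

Let $\frac14\le\beta\le\frac12$. Then $\eta=0.9$, and the value of $u$ at $\beta=\frac12$ is $u_*=25\pi/18$. Bounding $\Lambda$ by its tangent at $\frac12$ gives
$$\beta u\le\beta\exp\Big(\lambda+\frac{\ln u_*-\lambda}{2\beta}\Big).$$
The right side is convex in $\beta$, so it suffices to check the endpoints. At $\beta=\frac12$ it equals $u_*/2<2.182$, and at $\beta=\frac14$ it equals $u_*^2e^{-\lambda}/4<1.56$. Thus
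$$L\le0.9\max(2.182+1.125,\ 1.56+1.6875)<2.98 .$$

**Proof of theorem 5.1.** For $p=4$ we have $\mathbf Ef^4=G_4(1-D/3)$, which implies (5.1). Let $3\le p<4$.

Suppose first that $\sigma^2\le\frac13$. By log-convexity, $G_p\ge G_3^{p-2}=(8/\pi)^\theta$. So corollary 3.4 gives
$$\mathbf Ef^p/G_p\le(\pi/4)^\theta<0.89 .$$
This implies (5.1), since $pD\le8$.

Now suppose that $\sigma^2>\frac13$. Choose $a\in A$ with $|a|=\sigma$, and put
$$t=1-\sigma^2,\qquad z=t/\sigma^2<2,\qquad\kappa=\kappa(a),\qquad D'=D-\tfrac32t .$$
By corollary 3.2, $D'\ge0$. Formula (2.2) becomes
$$Y(a)=t\sigma^2\big(\tfrac94+\tfrac34z\big)+\kappa-\tfrac12D' .$$

Bound the concave function $w^\theta$ by its tangent at $w=u\sigma^2$. By the definition of $u$,
$$w^\theta\le\frac{\eta G_p}3\,\sigma^{-2\beta}\big(\beta u\sigma^2+\theta w\big).$$
Inserting this into (2.1), we get
$$\frac{\mathbf Ef^p-\mathbf E|\ell_a|^p}{G_p}\le\frac p2\Big[\sigma^{2\theta}t\Big(\frac L3+\frac{\eta\theta z}4\Big)+\frac{\eta\theta}3\sigma^{-2\beta}\Big(\kappa-\frac{D'}2\Big)\Big].$$
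Inequality (4.1) reads
$$\frac{\mathbf E|\ell_a|^p}{G_p}\le\sigma^p-\frac p2\cdot\frac{\eta\theta}3\sigma^{-2\beta}\kappa .$$
When the two inequalities are added, the terms with $\kappa$ cancel:
$$\frac{\mathbf Ef^p}{G_p}\le\sigma^p+\frac p2\Big[\sigma^{2\theta}t\Big(\frac L3+\frac{\eta\theta z}4\Big)-\frac{\eta\theta}6\sigma^{-2\beta}D'\Big].\tag{7.8}$$

Define $y$ by $1+y=\sigma^{-2\theta}=(1+z)^\theta$. By the mean value theorem,
$$y\ge\theta z(1+z)^{-\beta}\ge\theta z/\sqrt3 .$$
By the concavity of $w^\theta$,
$$1-\sigma^p=\frac p2\int_{\sigma^2}^1w^\theta dw\ge\frac p2\,t\,\frac{\sigma^{2\theta}+1}2=\frac p2\,t\,\frac{1+y/2}{1+y}.$$
Substitute these two bounds into (7.8), and use $0.9\le\eta\le1$, $\theta\ge\frac12$ and $\sigma\le1$:
$$1-\frac{\mathbf Ef^p}{G_p}\ge\frac p2\Big[t\,\frac{(1-L/3)+(\frac12-\frac{\sqrt3}4)y}{1+y}+\frac3{40}D'\Big].$$
By lemma 7.3, $1-L/3\ge\frac1{150}$. Also, $\frac12-\frac{\sqrt3}4>\frac1{150}$. Hence the bracket is at least
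$$\frac t{150}+\frac3{40}D'\ge\frac1{225}\Big(\frac32t+D'\Big)=\frac D{225}.$$
This proves (5.1).
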